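\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\mathsf e}
\newcommand{\db}{\mathsf d}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\hol}{\mathbb H^l}
\newcommand{\hor}{\mathbb H^r}
\newcommand{\chol}{\mathfrak H^l}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On Hopf adjunctions, invertible twists and the Wirthm\"uller isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\dashv U:\D\to\C$ be a left Hopf adjunction. Balan proved that $L(C\ot-)$ is right adjoint to $U$ if $LC$ is suitably dual to $L\I$, the functor $L$ is precomonadic, and $L(C\ot-)$ sends the unit of the adjunction to a monomorphism. We show that the last hypothesis is redundant whenever the tensor product of $\C$ preserves epimorphisms. For arbitrary monoidal categories with split idempotents, the first two hypotheses already give a left coHopf right adjoint.

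For a two-sided Hopf adjunction with $\C$ closed, we prove that $C$ is necessarily invertible, so that $U$ lies in a doubly infinite chain of adjoints. If $L$ is comonadic, then $C$ need not be given: these conclusions hold if and only if the single object $L\I$ has a dual on one side.

We deduce the corresponding results for Hopf monads. Counterexamples show that the remaining hypotheses cannot be omitted. In particular, on general monoidal categories the monomorphism condition is not redundant, even for comonadic $L$.

\smallskip
\noindent{\bf MSC2020} 18M05; 18C15; 18A40; 18D15; 16T05
\end{abstract}

\section{Introduction}

By the theorem of Larson and Sweedler~\cite{LS}, the integrals of a finite dimensional Hopf algebra form a line, and coinduction is induction twisted by that line. The finiteness assumption concerns one object only, the Hopf algebra itself. The existence and the invertibility of the twist are conclusions. Our aim is a theorem of the same form for Hopf adjunctions and Hopf monads in the sense of~\cite{BLV}.

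\medskip

The starting point is the main theorem of Balan~\cite[\S4.1]{Bal}. Let $U:\D\to\C$ be strong monoidal, with left adjoint $L$ and unit $\eta$, and let the adjunction be left Hopf. She shows that $U\dashv L(C\ot-)$, and that this adjunction is left coHopf, under three hypotheses:
\begin{itemize}
\item[(H1)] there is an object $C$ such that $LC$ is right dual to $L\I$, compatibly with the comonoidal structure of $L$ (Definition~\ref{def:fund} below);
\item[(H2)] $L$ is precomonadic;
\item[(H3)] $L(C\ot\eta_X)$ is a monomorphism for every $X$.
\end{itemize}
Following Fausk, Hu and May~\cite{FHM}, such a description of the right adjoint is called a \emph{Wirthm\"uller isomorphism}. Here $C$ has to be supplied in advance, (H3) has to be checked on all objects, and nothing is asserted about the invertibility of $C$.

\medskip

More is known when duals are plentiful. For Hopf monads on autonomous categories, Brugui\`eres and Virelizier construct invertible universal integrals under descent hypotheses~\cite[Theorem~5.3]{BV}. For a tensor functor between tensor categories which has both adjoints, Shimizu shows that a twist exists exactly when $L$ has a left adjoint, and that it is then invertible~\cite{Shi}. Recently, Calder\'on, Higuera and Rubiano obtained an invertible twist for every Hopf monad on an autonomous category with equalisers whose free functor has a left adjoint, as part of a characterisation of these monads~\cite{CHR}. Balmer, Dell'Ambrogio and Sanders treat tensor triangulated categories generated by compact dualizable objects~\cite{BDS}. The last three papers do not need (H2), but all four rely on duals for every object or for a set of generators. Without such duals, the later work known to us concerns the untwisted case $C=\I$~\cite{Yad,FLP}.

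\medskip

We first remove (H3). It follows from (H1) and (H2) as soon as the tensor product of $\C$ preserves epimorphisms. This covers all closed categories, which are the original setting of~\cite{FHM}, and all abelian categories with right exact tensor product. With no assumption on the tensor product, (H1) and (H2) still produce a left coHopf right adjoint of $U$, provided that idempotents split in $\D$. It is a retract of $L(C\ot-)$ (Theorem~\ref{thm:wirth}).

\medskip

Next we consider two-sided Hopf adjunctions. If $\C$ is closed, then (H1) and (H2) force $C$ to be \emph{invertible} (Theorem~\ref{thm:inv}). The difficulty is that $C$ is not known beforehand to have a dual, and that $L\I$ is given a dual on one side only. If $L$ is comonadic, then (H1) amounts to the existence of that dual. We thus reach our main result (Theorem~\ref{thm:main}): \emph{for a Hopf adjunction with $\C$ closed and $L$ comonadic, $L\I$ has a left or a right dual if and only if there is a biHopf adjunction $L\dashv U\dashv L(C\ot-)$ with $C$ invertible.} In particular, a Hopf monad $T$ of effective descent type on a closed category is biHopf exactly when $T\I$ has a dual.

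\medskip

One would like to drop (H3) on all monoidal categories. This turns out to be impossible. We construct a symmetric Hopf adjunction, with $L$ comonadic and $\D$ autonomous, for which the right adjoint of $U$ is not a twist of $L$ by any object. Further examples show that (H2) cannot be weakened to ``faithful and conservative'', and that closedness, comonadicity and the two-sided Hopf condition are each needed in the main result.

\medskip

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the results on adjunctions, and Section~\ref{sec:monads} those on monads. The counterexamples are collected in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoidal categories and duality}

We suppress the constraints of monoidal categories and of strong monoidal functors, and write an object for its identity morphism. The \emph{mirror image} of a statement is obtained by reversing all tensor products. A monoidal category is \emph{closed} if all functors $X\ot-$ and $-\ot X$ have right adjoints. Its tensor product \emph{preserves epimorphisms} (or monomorphisms) if all these functors do. An object $C$ is \emph{invertible} if $C\ot P\cong\I\cong P\ot C$ for some $P$.

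As in~\cite{Bal}, $Y$ is a \emph{right dual} of $X$, and $X$ a \emph{left dual} of $Y$, if there are an evaluation $\e:X\ot Y\to\I$ and a coevaluation $\db:\I\to Y\ot X$ satisfying the triangle equations. There are then bijections
\begin{align}
\hom(X\ot A,A')&\to\hom(A,Y\ot A'),& h&\mapsto(Y\ot h)(\db\ot A),\label{dual1}\\
\hom(A\ot Y,A')&\to\hom(A,A'\ot X),& h&\mapsto(h\ot X)(A\ot\db).\label{dual2}
\end{align}
The inverse of~\eqref{dual1} is $f\mapsto(\e\ot A')(X\ot f)$. Conversely, a morphism $\db$ for which~\eqref{dual1} is always bijective is a coevaluation, and a morphism $\e$ for which $f\mapsto(\e\ot A')(X\ot f)$ is always bijective is an evaluation.

\subsection{Hopf and coHopf adjunctions}

Throughout, $U:\D\to\C$ is strong monoidal and has a left adjoint $L$, with unit $\eta$. Objects of $\C$ are called $X,Y,\dots$ and objects of $\D$ are called $A,A',\dots$. The comonoidal structure of $L$ and the \emph{Hopf operators}
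\begin{gather*}
\Delta_{X,Y}:L(X\ot Y)\to LX\ot LY,\\
\hol_{X,A}:L(X\ot UA)\to LX\ot A,\qquad \hor_{A,X}:L(UA\ot X)\to A\ot LX
\end{gather*}
are the transposes of $\eta_X\ot\eta_Y$, $\eta_X\ot UA$ and $UA\ot\eta_X$. We put
\[K=L\I,\qquad\Delta=\Delta_{\I,\I}.\]
Comparing transposes shows that $\Delta_{X,Y}$ is coassociative, and that
\begin{gather}
\begin{aligned}
\hol_{X,A\ot A'}&=(\hol_{X,A}\ot A')\,\hol_{X\ot UA,A'},\\
\hor_{A'\ot A,X}&=(A'\ot\hor_{A,X})\,\hor_{A',UA\ot X},
\end{aligned}\label{hmult}\\
\Delta_{X,Y}=\hol_{X,LY}\,L(X\ot\eta_Y)=\hor_{LX,Y}\,L(\eta_X\ot Y).\label{hdelta}
\end{gather}
The adjunction is \emph{left Hopf} if $\hol$ is invertible, \emph{right Hopf} if $\hor$ is, and \emph{Hopf} if both are.

An adjunction $U\dashv R$ with counit $\epsilon$ is \emph{left coHopf} if the transpose $\chol:RX\ot A\to R(X\ot UA)$ of $\epsilon_X\ot UA$ is always invertible. The mirror image defines \emph{right coHopf}. The triple $L\dashv U\dashv R$ is \emph{biHopf} if all four conditions hold. The following facts are standard; compare~\cite{FHM,Bal}.

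\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item If $A$ has a right dual, then $\hor_{A,X}$ is invertible for all $X$.
\item If $L\dashv U$ is left Hopf and $U\dashv R$ is left coHopf, then $R\I$ is a right dual of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $A^\vee$ be the dual. Precomposition with $\hor_{A,X}$ is the composite
\begin{align*}
\D(A\ot LX,A')&\cong\D(LX,A^\vee\ot A')\cong\C(X,UA^\vee\ot UA')\\
&\cong\C(UA\ot X,UA')\cong\D(L(UA\ot X),A').
\end{align*}
2. Define $\e:K\ot R\I\to\I$ by $U\e\,(\eta_\I\ot UR\I)=\epsilon_\I$. The bijection
\[\D(A,R\I\ot A')\cong\D(A,RUA')\cong\C(UA,UA')\cong\D(K\ot A,A')\]
sends $f$ first to $(\epsilon_\I\ot UA')\,Uf$, and then to $(\e\ot A')(K\ot f)$. So $\e$ is an evaluation.
\end{proof}

\subsection{Descent}\label{ssec:descent}

The functor $L$ is \emph{precomonadic} if the comparison functor from $\C$ to the category of $LU$-coalgebras is fully faithful, and \emph{comonadic} if it is an equivalence. Precomonadicity is equivalent to each fork
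\begin{equation}\label{fork}
X\xrightarrow{\ \eta_X\ }ULX\overset{UL\eta_X}{\underset{\eta_{ULX}}{\rightrightarrows}}ULULX
\end{equation}
being an equaliser~\cite{BW}. For any adjunction, $L$ sends~\eqref{fork} to a split equaliser. A precomonadic functor is faithful and conservative, and it reflects colimits, because the comparison functor and the forgetful functor from coalgebras have these properties.

If $L$ is precomonadic and the adjunction is left Hopf, then for $w:LY\to LZ$,
\begin{equation}\label{colinear}
\Delta_{\I,Z}\,w=(K\ot w)\,\Delta_{\I,Y}\quad\Longrightarrow\quad w=Lj\ \text{ for some }j:Y\to Z.
\end{equation}
Indeed, by~\eqref{hdelta} and the invertibility of $\hol_{\I,LZ}$, the left-hand equation says that $w$ is a morphism of coalgebras.

\section{Hopf adjunctions and the Wirthm\"uller isomorphism}\label{sec:main}

\subsection{The right adjoint}

\begin{definition}\label{def:fund}
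A \emph{fundamental class} for $L\dashv U$ is a pair $(C,u)$, with $C\in\C$ and $u:\I\to LC$, such that
\[\db=\Delta_{C,\I}\,u:\I\to LC\ot K\]
is a coevaluation. The corresponding evaluation is denoted by $\e:K\ot LC\to\I$.
\end{definition}

Given a fundamental class, put
\[m_X=(\e\ot LX)(K\ot\Delta_{C,X}):K\ot L(C\ot X)\to LX.\]
Then
\begin{equation}\label{m}
m_\I\,(K\ot u)=1_K,\qquad m_\I=(K\ot\e)(\Delta\ot LC).
\end{equation}
The first identity is a triangle equation. For the second, coassociativity gives $(\Delta_{C,\I}\ot K)\db=(LC\ot\Delta)\db$, so~\eqref{dual2} sends both sides to $\Delta$. It follows that $u$ and $m_\I$ satisfy the four relations imposed in~\cite[\S4.1]{Bal}. It is shown there that those relations make $\db$ a coevaluation. Thus (H1) says exactly that a fundamental class exists.

\medskip

Let $L\dashv U$ be left Hopf, and let $u:\I\to LC$ be any morphism. Write $F=L(C\ot-)$ and $\tau_A=(\hol_{C,A})^{-1}(u\ot A):A\to FUA$. As in~\cite{FHM,Bal}, the candidate for the adjunction is the natural map
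\[\Psi:\C(UA,X)\to\D(A,FX),\qquad\Psi(g)=Fg\circ\tau_A.\]
By~\eqref{hmult} and naturality,
\begin{equation}\label{psilinear}
\hol_{C\ot X,A'}\,\Psi(g\ot UA')=\Psi(g)\ot A'.
\end{equation}
The next lemma is a non-symmetric form of~\cite[Proposition~4.13]{FHM}.

\begin{lemma}\label{lem:psi}
Each $g:UA\to UA'$ equals $Uh\,(\eta_\I\ot UA)$ for a unique $h:K\ot A\to A'$, and with $\db=\Delta_{C,\I}\,u$ we have
\[\hol_{C,A'}\,\Psi(g)=(LC\ot h)(\db\ot A).\]
Hence $(C,u)$ is a fundamental class if and only if $\Psi$ is bijective for all $A$ and all $X$ of the form $UA'$.
\end{lemma}

\begin{proof}
The first assertion is the invertibility of $\hol_{\I,A}$. Next,
\[\hol_{C,A'}\,L(C\ot g)=(LC\ot h)(\Delta_{C,\I}\ot A)\,\hol_{C,A},\]
since both sides have transpose $\eta_C\ot g$. Precompose with $\tau_A$ and use~\eqref{dual1}.
\end{proof}

\begin{theorem}\label{thm:wirth}
Let $L\dashv U$ be a left Hopf adjunction with $L$ precomonadic, and let $(C,u)$ be a fundamental class.
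\begin{enumerate}
\item If idempotents split in $\D$, then $U$ has a right adjoint $R$. It is a retract of $L(C\ot-)$, and $U\dashv R$ is left coHopf.
\item If the tensor product of $\C$ preserves epimorphisms, then $\Psi$ is bijective and {\rm(H3)} holds. The adjunction $U\dashv L(C\ot-)$ is left coHopf, and its counit is a componentwise epimorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct a retraction of $\Psi$. This is the part of Balan's argument which does not use (H3). We claim that for each $f:A\to FX$ there is a unique $g:UA\to X$ with
\begin{equation}\label{phi}
F\eta_X\circ\Psi(g)=F\eta_X\circ f.
\end{equation}
By Lemma~\ref{lem:psi}, $F\eta_X\circ f=\Psi(g')$ for a unique $g':UA\to ULX$, and~\eqref{phi} means that $\eta_Xg=g'$. The morphisms $UL\eta_X\circ g'$ and $\eta_{ULX}\circ g'$ have the same image under $\Psi$, so they are equal, again by Lemma~\ref{lem:psi}. The claim follows because~\eqref{fork} is an equaliser.

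Write $g=\Phi(f)$. By uniqueness, $\Phi$ is natural in $A$ and $X$, and $\Phi\Psi=1$. Put
\[\xi_X=\Phi(1_{FX}):UFX\to X,\qquad p_X=\Psi(\xi_X):FX\to FX.\]
Then $\Psi\Phi(f)=p_Xf$, so $p$ is an idempotent natural transformation. By~\eqref{phi} and Lemma~\ref{lem:psi},
\begin{equation}\label{p}
F\eta_X\circ p_X=F\eta_X,\qquad p_{UA}=1.
\end{equation}
Moreover,
\begin{equation}\label{equiv}
\Psi\text{ is bijective}\iff p=1\iff\text{(H3)}.
\end{equation}
The first equivalence is clear. By~\eqref{p}, (H3) implies $p=1$. If $\Psi$ is bijective, then $F$ is a right adjoint, so it preserves the monomorphisms $\eta_X$.

\smallskip
1. We split $p$, following a device of Par\'e~\cite[IV.1, Exercise~4]{ML}. Let $i_X:RX\to FX$ be the inclusion of a splitting of $p_X$. The injection $\Psi$ has image $\{f:p_Xf=f\}$, so it induces a natural bijection $\C(UA,X)\cong\D(A,RX)$. Thus $U\dashv R$, and the counit satisfies $\Psi(\epsilon_X)=i_X$.

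Fix $X$ and $A$, and put $H=\hol_{C\ot X,A}$ and $p'=H^{-1}(p_X\ot A)H$. By~\eqref{psilinear}, $p'=\Psi(\xi_X\ot UA)\,H$, which lies in the image of $\Psi$. By~\eqref{p} and the naturality of $\hol$, we have $F(\eta_X\ot UA)\,p'=F(\eta_X\ot UA)$. Since $\eta_X\ot UA=U\hol_{X,A}\circ\eta_{X\ot UA}$, this gives $F\eta_{X\ot UA}\circ p'=F\eta_{X\ot UA}$. Uniqueness in~\eqref{phi} now shows that $p'=p_{X\ot UA}$.

So $i_{X\ot UA}$ and $H^{-1}(i_X\ot A)$ are inclusions of splittings of the same idempotent. By~\eqref{psilinear},
\[i_{X\ot UA}\circ\chol=\Psi(\epsilon_X\ot UA)=H^{-1}(i_X\ot A).\]
Hence $\chol$ is invertible. Only the splitting of $p$ was used, so the argument also applies whenever $p=1$.

\smallskip
2. Consider
\[\kappa=U\e\,(UK\ot\eta_C):UK\ot C\to\I.\]
The definition of $m_X$ gives
\begin{equation}\label{kappa}
\eta_X\,(\kappa\ot X)=Um_X\,(UK\ot\eta_{C\ot X}).
\end{equation}
We claim that
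\begin{equation}\label{key}
L(\kappa\ot X)=m_X\,\hor_{K,C\ot X},\qquad L\xi_X=m_X\,\hol_{\I,FX}.
\end{equation}
The first identity is the transpose of~\eqref{kappa}. For the second, apply Lemma~\ref{lem:psi} to $g=\eta_X\xi_X$, for which $h=L\xi_X\,(\hol_{\I,FX})^{-1}$. We have $\Psi(g)=F\eta_X$ by~\eqref{p}. So the lemma and~\eqref{hdelta} give $\Delta_{C,X}=(LC\ot h)(\db\ot FX)$. Inverting~\eqref{dual1}, we find $h=m_X$.

Since $K$ has a right dual, $\hor_{K,-}$ is invertible by Lemma~\ref{lem:standard}. By~\eqref{m} and~\eqref{key}, $L\kappa$ is a split epimorphism. As $L$ is faithful, $\kappa$ is an epimorphism. By hypothesis so is $\kappa\ot X$, and hence so is its image under the left adjoint $L$. By~\eqref{key}, $L\xi_X$ is an epimorphism, and therefore so is $\xi_X$.

Using the hypothesis once more, $F\xi_X=L(C\ot\xi_X)$ is an epimorphism. But
\[p_X\circ F\xi_X=F\xi_X\circ p_{UFX}=F\xi_X\]
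by~\eqref{p}. Thus $p=1$. The assertions follow from~\eqref{equiv} and the proof of part~1, the counit being $\xi$.
\end{proof}

\subsection{Existence and uniqueness of the twist}

The other Hopf operator provides an adjoint on the other side. For Hopf monads on autonomous categories, compare part~1 below with~\cite[Corollary~4.4]{CHR}. Part~3 is a form of the Hopf module argument of~\cite{LS,BV}.

\begin{proposition}\label{prop:left}
Let $L\dashv U$ be a right Hopf adjunction with $L$ precomonadic.
\begin{enumerate}
\item If $(C,u)$ is a fundamental class, then $U(-)\ot C$ is left adjoint to $L$, by means of
\[\Gamma:\C(UA\ot C,X)\to\D(A,LX),\qquad\Gamma(f)=Lf\,(\hor_{A,C})^{-1}(A\ot u).\]
\item A pair $(C,u)$ is a fundamental class if and only if $K$ has a right dual and $(C,u)$ represents the functor $\D(\I,L-)$. In particular, fundamental classes are unique up to unique isomorphism.
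\item If $L$ is comonadic and $K$ has a right dual, then a fundamental class exists.
\end{enumerate}
\end{proposition}

\begin{proof}
The natural map $\Gamma$ is defined for any $u:\I\to LC$. Each $f:UA\ot C\to UA'$ equals $Uh\,(UA\ot\eta_C)$ for a unique $h:A\ot LC\to A'$. The morphisms $\hor_{A',\I}\,Lf$ and $(h\ot K)(A\ot\Delta_{C,\I})\hor_{A,C}$ both have transpose $f\ot\eta_\I$. Hence, with $\db=\Delta_{C,\I}\,u$,
\begin{equation}\label{gammafree}
\hor_{A',\I}\,\Gamma(f)=(h\ot K)(A\ot\db).
\end{equation}

1. By~\eqref{gammafree} and~\eqref{dual2}, $\Gamma$ is bijective for $X=UA'$. Both $\C(UA\ot C,-)$ and $\D(A,L-)$ send~\eqref{fork} to an equaliser, so $\Gamma$ is bijective for every $X$.

2. Necessity is part~1 with $A=\I$. Conversely, if $(C,u)$ represents $\D(\I,L-)$, then~\eqref{gammafree} shows that $(LC,\db)$ represents $\D(\I,-\ot K)$. By~\eqref{dual2}, so does a right dual of $K$ with its coevaluation. The two pairs are isomorphic, so $\db$ is a coevaluation.

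3. The functor $LU\cong-\ot K$ has a left adjoint, by~\eqref{dual2}. The coalgebras of a comonad with a left adjoint are the algebras of the adjoint monad, compatibly with the forgetful functors~\cite{EM}. So the comonadic functor $L$ has a left adjoint. In particular $\D(\I,L-)$ is representable, and part~2 applies.
\end{proof}

\begin{theorem}\label{thm:general}
Let $L\dashv U$ be a Hopf adjunction with $L$ comonadic. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] idempotents split in $\D$;
\item[\rm(ii)] the tensor product of $\C$ preserves epimorphisms;
\item[\rm(iii)] the tensor product of $\C$ preserves monomorphisms.
\end{enumerate}
Then there is a left coHopf adjunction $U\dashv R$ if and only if $L\I$ has a right dual. In cases {\rm(ii)} and {\rm(iii)}, $R\cong L(C\ot-)$, where $C$ represents $\D(\I,L-)$. There is a biHopf adjunction $L\dashv U\dashv R$ if and only if $L\I$ has both duals.
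\end{theorem}

\begin{proof}
Necessity of the right dual is Lemma~\ref{lem:standard}. Given that dual, Proposition~\ref{prop:left} supplies a fundamental class, and Theorem~\ref{thm:wirth} settles cases (i) and (ii). In case (iii), $C\ot\eta_X$ is a monomorphism. It is preserved by $L$, which is a right adjoint by Proposition~\ref{prop:left}. So (H3) holds, and $p=1$ by~\eqref{equiv}. The last assertion combines the first with its mirror image.
\end{proof}

\subsection{Invertibility of the twist}

\begin{theorem}\label{thm:inv}
Let $L\dashv U:\D\to\C$ be a Hopf adjunction with $\C$ closed and $L$ precomonadic, and let $(C,u)$ be a fundamental class. Then:
\begin{enumerate}
\item $C$ is invertible.
\item $LC$ is a two-sided dual of $L\I$, and there is a biHopf adjunction $L\dashv U\dashv R$ with $R=L(C\ot-)\cong L(-\ot C)$.
\item For every integer $n$,
\[L(C^{\ot n}\ot-)\ \dashv\ C^{\ot(-n)}\ot U(-)\ \dashv\ L(C^{\ot(n+1)}\ot-).\]
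\end{enumerate}
\end{theorem}

\begin{proof}
The tensor product of $\C$ preserves epimorphisms and colimits in each variable. By Theorem~\ref{thm:wirth}, $U\dashv R=L(C\ot-)$, with unit $\tau$ and epimorphic counit $\xi$. We also keep the epimorphism $\kappa$ from that proof. By~\eqref{hmult}, \eqref{m} and~\eqref{key}, the bijection $\Gamma$ satisfies
\begin{equation}\label{gamma}
\hor_{A',X}\,\Gamma(UA'\ot f)=A'\ot\Gamma(f),\qquad\Gamma(\kappa)=1_K.
\end{equation}

Let $[C,-]$ be right adjoint to $-\ot C$, with counit $\ev_X:[C,X]\ot C\to X$ and unit $c_X:X\to[C,X\ot C]$. Put $P=[C,\I]$ and $\ev=\ev_\I$. We shall show that $P$ is inverse to $C$.

There is a natural bijection
\[\widehat\Gamma:\C(UA,[C,X])\to\D(A,LX),\qquad\widehat\Gamma(f)=\Gamma(\ev_X(f\ot C)).\]
Define $\pi_X:ULX\to[C,X]$ by $\widehat\Gamma(\pi_X)=1$. Then $f=\pi_X\circ U\widehat\Gamma(f)$ for every $f$, and by the Yoneda lemma
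\begin{equation}\label{RC}
\Psi(\pi_X):LX\to R[C,X]\quad\text{is a natural isomorphism.}
\end{equation}
In particular, $\pi_X=\xi_{[C,X]}\circ U\Psi(\pi_X)$ is an epimorphism. For $\pi=\pi_\I:UK\to P$, equation~\eqref{gamma} gives $\ev\,(\pi\ot C)=\kappa$. Finally, let $\mu_X:X\ot P\to[C,X]$ be the transpose of $X\ot\ev$.

\smallskip
\emph{Step 1: $\mu_X$ is an epimorphism.}
The morphism $f=\mu_X(\xi_X\ot\pi)$ has transpose $\xi_X\,(URX\ot\kappa)$. By~\eqref{gamma},
\[\widehat\Gamma(f)=L\xi_X\,(\hor_{RX,\I})^{-1}.\]
The left adjoints $L$ and $U$ preserve epimorphisms. So $f=\pi_X\circ U\widehat\Gamma(f)$ is an epimorphism, and hence so is $\mu_X$.

\smallskip
\emph{Step 2: $\mu_X$ is a monomorphism.}
We adapt the classical proof that a surjective pairing in a Morita context is injective. Let $E=[C,C]$, and let $a:P\ot E\to P$ be the transpose of $\ev\,(P\ot\ev_C)$. Comparing transposes,
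\[a\,(P\ot c_\I)=1_P,\qquad a\,(P\ot\mu_C)=\ev\ot P.\]
For $f:Y\to X\ot P$ put $\tilde f=(X\ot a)(f\ot E)$. Then
\[f=\tilde f\,(Y\ot c_\I),\qquad\tilde f\,(Y\ot\mu_C)=\bigl((X\ot\ev)(f\ot C)\bigr)\ot P.\]
The last expression depends only on $\mu_Xf$, and $Y\ot\mu_C$ is an epimorphism by Step~1. So $\mu_Xf$ determines $\tilde f$, and hence $f$.

\smallskip
\emph{Step 3: $\ev:P\ot C\to\I$ is invertible.}
By~\eqref{m} and~\eqref{kappa},
\[(UK\ot\kappa)(U\Delta\ot C)=Um_\I\,(UK\ot\eta_C)=\eta_\I\,\kappa.\]
The outer terms are the transposes of $\mu_{UK}(UK\ot\pi)\,U\Delta$ and of $\mu_{UK}(\eta_\I\ot\pi)$. Step~2 therefore gives the cointegral identity
\begin{equation}\label{coint}
(UK\ot\pi)\,U\Delta=\eta_\I\ot\pi.
\end{equation}
Put $Z=P\ot C$ and $w=\Gamma(\pi\ot C):K\to LZ$. Tensor~\eqref{coint} on the right with $C$, apply $\Gamma$, and compose with $\hor_{K,Z}$. Using~\eqref{gamma} on the left-hand side and~\eqref{hdelta} on the right-hand side, we obtain
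\[(K\ot w)\,\Delta=\Delta_{\I,Z}\,w.\]
By~\eqref{colinear}, $w=Lj$ for some $j:\I\to Z$. Now $\Gamma(j\kappa)=Lj=\Gamma(\pi\ot C)$, so
\[j\,\ev\,(\pi\ot C)=j\kappa=\pi\ot C.\]
Since $\pi\ot C$ is an epimorphism, $j\,\ev=1$. Also $\ev$ is an epimorphism, because $\kappa$ factors through it. Hence $\ev$ is invertible.

\smallskip
\emph{Step 4: three consequences.}

(a) \emph{Every $\ev_X$ is invertible, and so is $c_Y$ whenever $Y\cong[C,X]$.} Indeed, $\ev_X(\mu_X\ot C)=X\ot\ev$ is invertible and $\mu_X\ot C$ is an epimorphism, so both factors are invertible. The assertion about $c$ follows from a triangle identity.

(b) \emph{$R$ is conservative.} This holds because $L$ is conservative and $P\ot C\ot-$ is isomorphic to the identity.

(c) \emph{The canonical fork $URURX\rightrightarrows URX\to X$ is a coequaliser.} It is sent by $R=L(C\ot-)$ to a split coequaliser. As $L$ reflects colimits, $C\ot-$ sends it to a coequaliser. Now apply $P\ot-$.

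\smallskip
\emph{Step 5: $P\ot UA\cong[C,UA]$.}
Define $\beta:UA\ot C\to C\ot UA$ by $\Gamma(\beta)=\tau_A$. Let $\gamma:P\ot UA\to[C,UA]$ be the transpose of $(\ev\ot UA)(P\ot\beta)$. Using~\eqref{gamma}, both identities~\eqref{key}, and $\xi_{UA}\,U\tau_A=1$, we compute
\begin{align*}
\widehat\Gamma\bigl(\gamma\,(\pi\ot UA)\bigr)
&=\Gamma\bigl((\kappa\ot UA)(UK\ot\beta)\bigr)\\
&=L(\kappa\ot UA)\,(\hor_{K,C\ot UA})^{-1}(K\ot\tau_A)\\
&=m_{UA}\,(K\ot\tau_A)\\
&=L\xi_{UA}\,LU\tau_A\,(\hol_{\I,A})^{-1}=(\hol_{\I,A})^{-1}.
\end{align*}
Thus $\gamma\,(\pi\ot UA)=\pi_{UA}\,U(\hol_{\I,A})^{-1}$. Applying $\Psi$ gives
\[R\gamma\circ\Psi(\pi\ot UA)=\Psi(\pi_{UA})\,(\hol_{\I,A})^{-1}.\]
Both values of $\Psi$ here are invertible, by~\eqref{RC} and~\eqref{psilinear}. So $R\gamma$ is invertible, and by (b) so is $\gamma$.

\smallskip
\emph{Step 6: $C$ is invertible.}
Consider the natural transformation
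\[Rc_{P\ot X}:R(P\ot X)\longrightarrow R[C,P\ot X\ot C]\cong L(P\ot X\ot C).\]
As functors of $X$, its source and target are composites of left adjoints, so they preserve coequalisers. It is invertible for $X=UA$ by Step~5 and (a), and hence for all $X$ by (c). Taking $X=C\ot Y$ and using Step~3 and (b), we see that every $c_Y$ is invertible. Together with (a), this shows that $-\ot C$ is an equivalence. From $(C\ot P)\ot C\cong\I\ot C$ we conclude that $C\ot P\cong\I$. This proves part~1.

\smallskip
Since $-\ot C$ is fully faithful, $g\mapsto\Gamma(g\ot C)$ is a bijection from $\C(UA,X)$ to $\D(A,L(X\ot C))$. This map is the mirror image of $\Psi$. By the mirror image of Lemma~\ref{lem:psi}, $(C,u)$ is also a fundamental class for the reversed tensor products. So $LC$ is a left dual of $K$, and the mirror image of Theorem~\ref{thm:wirth} gives a right coHopf adjunction $U\dashv L(-\ot C)$. Part~2 follows by uniqueness of adjoints. For part~3, compose $L\dashv U\dashv L(C\ot-)$ with the equivalences $C^{\ot n}\ot-$.
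\end{proof}

We can now state the result in a form which does not presuppose the object $C$.

\begin{theorem}\label{thm:main}
Let $L\dashv U:\D\to\C$ be a Hopf adjunction with $\C$ closed and $L$ comonadic. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $L\I$ has a left dual or a right dual.
\item[\rm(b)] $U$ has a right adjoint $R$, and $U\dashv R$ is left or right coHopf.
\item[\rm(c)] There are a biHopf adjunction $L\dashv U\dashv R$ and an invertible object $C$ such that $R\cong L(C\ot-)\cong L(-\ot C)$.
\end{enumerate}
In that case one can take for $C$ the object representing $\D(\I,L-)$, and $U$ has iterated left and right adjoints of all orders.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:standard} and its mirror image. Assume (a). The hypotheses and (c) are unchanged by reversing the tensor products, so we may suppose that $L\I$ has a right dual. Apply Proposition~\ref{prop:left} and Theorem~\ref{thm:inv}.
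\end{proof}

\begin{remark}
1. Suppose that $\C$ is closed and has coreflexive equalisers, and that the Hopf adjunction has $L$ merely conservative. If (c) holds, then $L$ is a right adjoint, so it preserves equalisers and is comonadic by Beck's theorem~\cite{BW}. In this setting, therefore, (H1) and (H2) together are \emph{necessary and sufficient} for (c).

2. Suppose that $\C$ and $\D$ are small, that idempotents split in $\C$, and that $\eta$ has a natural retraction. Then closedness is not needed in Theorem~\ref{thm:inv}. Indeed, extend the adjunction by colimits to the presheaf categories, which are closed under convolution~\cite{Day}. The extension is Hopf and has the same fundamental class. Its unit is a split monomorphism, so its left adjoint is precomonadic, and the theorem applies. The inverse $P$ of $C$ is a retract of a representable presheaf, because $\hom(P,-)\cong\hom(\I,C\ot-)$ preserves colimits. Hence $P$ lies in $\C$, and the conclusions restrict to $\C$ and $\D$.
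\end{remark}

\section{Hopf monads and the Wirthm\"uller isomorphism}\label{sec:monads}

A comonoidal monad $T$ on $\C$ is a left, right or two-sided \emph{Hopf monad} exactly when its Eilenberg--Moore adjunction $L^T\dashv U^T:\C^T\to\C$ has the corresponding property~\cite{BLV}. It is \emph{biHopf} if it is Hopf and has a right adjoint which is a Hopf comonad. Equivalently, $L^T\dashv U^T$ extends to a biHopf adjunction~\cite[\S5.2]{Bal}. The monad is of \emph{descent type} if $L^T$ is precomonadic, and of \emph{effective descent type} if $L^T$ is comonadic.

Idempotents split in $\C^T$ if they do in $\C$, and $U^T\dashv R$ gives $T\dashv U^TR$. So Theorem~\ref{thm:wirth} has the following immediate consequence, which removes the monomorphism hypothesis from~\cite[\S5.3]{Bal}.

\begin{theorem}\label{thm:monad1}
Let $T$ be a left Hopf monad of descent type on $\C$, and let $(C,u)$ be a fundamental class for $L^T\dashv U^T$. If idempotents split in $\C$, then $T$ has a right adjoint, which is a retract of $T(C\ot-)$. If the tensor product of $\C$ preserves epimorphisms, then $T\dashv T(C\ot-)$. In both cases the right adjoint is a left Hopf comonad.
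\end{theorem}

For two-sided Hopf monads, the duality hypothesis can be tested in $\C$. This follows from a known lifting argument; compare~\cite[\S5.3]{Bal} and~\cite[\S3]{BLV}.

\begin{lemma}\label{lem:lift}
Let $T$ be a right Hopf monad. If the underlying object of a $T$-algebra $A$ has a right dual in $\C$, then $A$ has a right dual in $\C^T$.
\end{lemma}

\begin{proof}
Write $U=U^T$, and let $Y$ be right dual to $UA$. The functor $A\ot-$ lifts $UA\ot-$ by means of the invertible distributive law $U\hor_{A,-}$. By the adjoint lifting theorem~\cite{Joh}, the adjunction $UA\ot-\dashv Y\ot-$ therefore lifts, with its unit and counit, to an adjunction $A\ot-\dashv G$. Let $\e:A\ot G\I\to\I$ be the counit at $\I$. The transpose $G\I\ot A'\to GA'$ of $\e\ot A'$ is sent by $U$ to the identity of $Y\ot UA'$, so it is invertible. Hence $\e$ is an evaluation.
\end{proof}

\begin{theorem}\label{thm:monad2}
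Let $T$ be a Hopf monad of effective descent type on $\C$.
\begin{enumerate}
\item If idempotents split in $\C$, then $T$ is biHopf if and only if $T\I$ has both a left and a right dual in $\C$.
\item If $\C$ is closed, then $T$ is biHopf if and only if $T\I$ has a left or a right dual in $\C$. In that case there is an invertible object $C$ with
\[T\dashv T(C\ot-)\cong T(-\ot C),\]
and $T$ has iterated left and right adjoints of all orders.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift} and its mirror image, $T\I$ has a dual on a given side if and only if $L^T\I$ does. Apply Theorems~\ref{thm:general} and~\ref{thm:main}, and compose adjunctions.
\end{proof}

\begin{example}
Let $H'\subseteq H$ be Hopf algebroids over the same ring $S$, in the sense that they define Hopf monads on the category of $S$-bimodules~\cite{BLV}. Their module categories are closed, and the forgetful functors to bimodules are conservative and preserve both internal homs~\cite[Theorem~3.6]{BLV}. So restriction from $H$ to $H'$ preserves both internal homs, which means that its adjunction with $H\ot_{H'}-$ is Hopf.

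Suppose that $H$ is faithfully flat as a right $H'$-module, and that $H\ot_{H'}S$ is finitely generated projective over $S$ on one side. Lemma~\ref{lem:lift} and Theorem~\ref{thm:main} give
\[\operatorname{Hom}_{H'}(H,-)\cong H\ot_{H'}(C\ot_S-)\]
for an invertible $H'$-module $C$. Induction and coinduction then have adjoints on both sides, so $H$ is finitely generated projective over $H'$ on both sides. For finite dimensional Hopf algebras this is the twisted Frobenius property of~\cite{FMS}.
\end{example}

\section{On the remaining hypotheses}\label{sec:ex}

\subsection{The hypothesis on the tensor product}

The idempotent $p$ in the proof of Theorem~\ref{thm:wirth} can be nontrivial.

\begin{theorem}\label{thm:counter}
There is a Hopf adjunction $L\dashv U:\D\to\C$ between symmetric monoidal categories, with $L$ comonadic and $\D$ autonomous, such that no functor $L(C'\ot-)$ is right adjoint to $U$. In particular, {\rm(H1)} and {\rm(H2)} do not imply {\rm(H3)}.
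\end{theorem}

\begin{proof}
We construct a dualizable commutative monoid with very few modules, and give its module category a nonstandard tensor product.

\smallskip
\emph{The category $\D$.}
Let $\D_0$ have as objects the finite signed sets $S=S_+\sqcup S_-$. Call the elements of $S_-\sqcup S'_+$ the \emph{exits} of a cospan of finite sets $S\to Z\leftarrow S'$. A morphism $S\to S'$ is an isomorphism class of such cospans in which the exits map injectively to $Z$. Composition is by pushout.

To see that composition is well defined, view the points of $Z\sqcup_{S'}Z'$ as the components of the graph with vertex set $Z\sqcup Z'$ and edge set $S'$. A component with $v$ vertices receives at most $v$ exits of the two cospans. It has at least $v-1$ edges, and each edge is an exit of exactly one of the two cospans. So it receives at most one exit of the composite.

Disjoint union makes $\D_0$ symmetric monoidal. Let $G_0$ be a positive point and $G_1$ a negative point. The cospans with a one-point apex make $G_0$ a commutative monoid and $G_1$ its dual, with the dual module structure. In particular $\D_0$ is autonomous.

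By the unit axiom, an action $G_0\ot S\to S$ becomes the identity cospan when the extra source point is deleted. It is therefore determined by a marked point of $S$, namely the image of the extra point. So every $G_0$-module is isomorphic to $G_0\ot A$ or to $G_1\ot A$, with the action on the first factor. A module morphism must send the two marked points to the same point of its apex. For a morphism $G_1\ot A\to G_0\ot A'$ both marked points are exits, so there is no such module morphism.

Let $\D$ be obtained from $\D_0$ by freely adjoining a zero object which is absorbing for $\ot$. Each old hom-set acquires one zero morphism.

\smallskip
\emph{The category $\C$.}
Let $\C$ have objects $(i,A)$, with $i\in\{0,1\}$ and $A\in\D$. Its morphisms $(i,A)\to(j,A')$ are the module morphisms $G_i\ot A\to G_j\ot A'$. By the above, $\C$ is equivalent to the category of all $G_0$-modules in $\D$. So the forgetful functor $L(i,A)=G_i\ot A$ has the right adjoint $UA=(1,A)$ and is comonadic~\cite{EM}. Putting $G_{-1}=0$, we have
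\begin{equation}\label{homs}
\C\bigl((i,A),(j,A')\bigr)\cong\D(A,G_{j-i}\ot A').
\end{equation}
This holds by freeness if $i=0$, by cofreeness and duality if $j=1$, and by the absence of nonzero module morphisms if $i>j$. Under~\eqref{homs}, composition is induced by the associative and commutative products $G_a\ot G_b\to G_{a+b}$, for $a,b\ge0$ and $a+b\le1$.

Write $\wedge$ for the minimum, and define
\[(i,A)\ot(k,B)=(i\wedge k,\,A\ot B).\]
Let $f:(i,A)\to(j,A')$ and $g:(k,B)\to(l,B')$. If $i>j$ or $k>l$, then one of them is zero, and we put $f\ot g=0$. Otherwise define the \emph{defect}
\[\delta=(j-i)+(l-k)-\bigl((j\wedge l)-(i\wedge k)\bigr)\ \ge\ 0.\]
If $\delta>0$, put $f\ot g=0$. If $\delta=0$, let $f\ot g$ correspond under~\eqref{homs} to
\[A\ot B\to G_{j-i}\ot A'\ot G_{l-k}\ot B'\to G_{(j-i)+(l-k)}\ot A'\ot B'.\]

Defects are nonnegative and add under composition. So the two sides of the interchange law are either both zero or both given by the product formula, and in the latter case they agree by commutativity. Likewise, the two defects occurring in a threefold tensor product have the same sum for either bracketing. Hence the constraints of $\D$ make $\C$ symmetric monoidal, with unit $(1,\I)$, and $U$ is a strict symmetric monoidal functor.

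Tensoring with the identity of $UB$ has defect zero. Under~\eqref{homs}, $\eta_{(i,A)}$ is the coevaluation $\I\to G_{1-i}\ot G_i$ tensored with $A$. Thus $\eta_{X\ot UB}=\eta_X\ot UB$, and $\hol$ is the identity. By symmetry the adjunction is Hopf, and by Proposition~\ref{prop:left} it has a fundamental class.

\smallskip
\emph{No twist exists.}
Let $X=(0,\I)$. By~\eqref{homs}, $\C(UA,X)$ is a singleton for every $A$. So $U\dashv L(C'\ot-)$, with $C'=(i,B)$, would force $L(C'\ot X)=G_0\ot B$ to be zero. Then $B=0$, and $L(C'\ot-)$ is the zero functor. This is impossible, since $\C(U\I,\I)$ has more than one element.
\end{proof}

In this example $T=UL$ is a Hopf monad of descent type, and the comparison functor $\D\to\C^T$ carries the fundamental class to one for $T$. The last paragraph of the proof also shows that no $T(C'\ot-)$ is right adjoint to $T$. So the retract in Theorem~\ref{thm:monad1} can be proper.

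\subsection{Closedness and descent}

In the next two examples, $\D$ is the category of finite dimensional vector spaces over a field $k$. The adjunctions are therefore Hopf, by Lemma~\ref{lem:standard} and its mirror image. Let $\Lambda=k[x,y]/(x,y)^2$.

\begin{example}
Let $\C$ be the category of finite dimensional comodules over the cocommutative coalgebra $K=\Lambda^*$, under the cotensor product. Let $UA=K\ot A$, and let $L$ be the comonadic forgetful functor. Comodules are the same as $\Lambda$-modules, so the fundamental class has $C=\Lambda$. The Wirthm\"uller isomorphism holds by Theorem~\ref{thm:general}(iii).

Linear duality identifies $\C^{\mathrm{op}}$ with the finite dimensional $\Lambda$-modules under $\ot_\Lambda$. As $\Lambda$ is local, every invertible object of $\C$ is isomorphic to $K$. But $\Lambda\not\cong\Lambda^*$, so $C$ is not invertible. Thus \emph{closedness cannot be omitted from Theorems~\ref{thm:inv} and~\ref{thm:main}}.

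Now restrict to the full subcategory on the objects $UA$. It is autonomous, hence closed, and $L$ is still precomonadic. A fundamental class there would also be one in $\C$, which is impossible by uniqueness. Thus \emph{``comonadic'' cannot be replaced by ``precomonadic'' in Theorem~\ref{thm:main}}. We do not know whether it can when the categories are abelian.
\end{example}

\begin{example}
Grade $\Lambda$ by $\mathbb Z/2$, with $x$ even and $y$ odd. Let $k_0$ and $k_1$ be the simple graded modules. Let $\C$ consist of the finite direct sums of copies of $\Lambda$, $k_0$ and $k_1$, with degree preserving maps. It is stable under $\ot_\Lambda$ and under the graded internal hom, so it is closed symmetric monoidal.

The functor $UA=\Lambda\ot A$ has the left adjoint $LX=\C(X,\Lambda)^*$. The coalgebra $L\I=(k[x]/(x^2))^*$ is Frobenius, so there is a fundamental class with $C=\I$, and (H3) holds trivially. Every object embeds in some $UA$, so $L$ is faithful. The functor $\C(-,\Lambda)$ sends the three indecomposables to indecomposable $k[x]/(x^2)$-modules, and non-isomorphisms between them to non-isomorphisms. By the Krull--Schmidt theorem, $L$ is conservative.

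However, $\C(UA,k_1)=0$ for all $A$, while $L(C'\ot k_1)\ne0$ for all $C'\ne0$. So no twist of $L$ is right adjoint to $U$. Thus \emph{{\rm(H2)} cannot be weakened to ``$L$ is faithful and conservative''}, even for closed categories and $C=\I$.
\end{example}

\subsection{One-sided Hopf adjunctions}

We finish by showing that \emph{the left Hopf condition alone gives neither the invertibility nor the existence of the twist}, even if $\C$ is closed and $L$ is comonadic.

\begin{example}
Let $v,w:\mathbb N\to\mathbb N$ be monotone maps with $vw\le1\le wv$. Let $M$ be the monoid they generate, ordered pointwise and viewed as a monoidal category. Let $\C$ be the closed category of presheaves of $\mathbb F_2$-vector spaces on $M$, under convolution. Write $V$ and $W$ for the linearised representables at $v$ and $w$. The two inequalities give a duality $\e_0:V\ot W\to\I$, $\db_0:\I\to W\ot V$.

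We have $vz\le zv$ for all $z\in M$, since this holds for the generators. Extending by colimits gives a natural transformation $\sigma_X:V\ot X\to X\ot V$ with
\[\sigma_{X\ot Y}=(X\ot\sigma_Y)(\sigma_X\ot Y),\qquad\sigma_\I=1,\qquad\sigma_V=1,\qquad\sigma_W=\db_0\e_0.\]
Let $\D$ be the category of pairs $(A,\partial:V\ot A\to A)$ with $\partial\,(V\ot\partial)=0$. It is monoidal under
\[\partial_{A\ot A'}=\partial_A\ot A'+(A\ot\partial_{A'})(\sigma_A\ot A').\]
Indeed, the two mixed terms of $\partial\,(V\ot\partial)$ agree because $\sigma_V=1$, so they cancel in characteristic~$2$.

The forgetful functor $U$ has the left adjoint $LX=X\oplus(V\ot X)$. The matrix of $\hol$ is unitriangular, so the adjunction is left Hopf. Its unit has a natural retraction and idempotents split in $\C$, so $L$ is comonadic~\cite{Mes}.

Let $B=W\oplus\I$, where the only nonzero component of $\partial$ is $\e_0$. It is a right dual of $K=\I\oplus V$, with $\e=1_\I+\e_0$ and $\db=1_\I+\db_0$. These are morphisms of $\D$, because the only possibly nonzero components of $\e\,\partial$ and $\partial\,(V\ot\db)$ are $\e_0+\e_0$ and $1_V+(\e_0\ot V)(V\ot\db_0)$, and both vanish.

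\smallskip
(i) Take $v(n)=\max(n-1,0)$ and $w(n)=n+1$, so that $vw=1\ne wv$. Then $B=LW$, and the inclusion $u$ of the summand $\I$ satisfies $\Delta_{W,\I}\,u=\db$. So $(W,u)$ is a fundamental class. But $V\ot W\cong\I\not\cong W\ot V$, so $W$ is not invertible.

\smallskip
(ii) Take $v(n)=2n$ and $w(n)=\lfloor n/2\rfloor$, so that $vw<1$. For every $LX$, the image of $\partial$ is a direct summand of the underlying presheaf. For $B$, it is a nonzero proper subobject of the indecomposable presheaf $\I$, so it is not a summand. Hence the right dual of $L\I$ is not of the form $LC$, and there is no fundamental class.
\end{example}

\end{document}
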